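# A short proof of conservativity for the embedding of pure type systems in the λΠ-calculus modulo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cousineau and Dowek embedded every functional pure type system $P$ in a λΠ-calculus modulo rewriting, $\lambda\Pi_P$. They proved that the embedding preserves and reflects inhabitation when $\lambda\Pi_P$ terminates. Assaf removed the termination hypothesis by passing through an auxiliary type system. We give a short, direct proof of the unconditional theorem. It interprets $\lambda\Pi_P$ in a term model of $P$ by one induction on typing derivations. It uses no confluence, subject reduction or normalization property of $\lambda\Pi_P$.

## 1. Introduction

The main theorem of Cousineau and Dowek [5, Theorem 1] is the following. Let $P$ be a functional pure type system (PTS) such that $\lambda\Pi_P$ terminates. Then a type $A$ has a closed inhabitant in $P$ if and only if its translation $\Vert A\Vert$ has one in $\lambda\Pi_P$.

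The hard direction is "if", called *conservativity*. The obstacle is that $\lambda\Pi_P$ has more functions than $P$. For example, it has a polymorphic identity even when $P$ is the simply typed λ-calculus, and an inhabitant of $\Vert A\Vert$ may use it.

### Previous proofs

I know of two proofs for this embedding.

* **Cousineau and Dowek [5]** prove that $\lambda\Pi_P$ is confluent. They normalize the inhabitant using the termination hypothesis, η-expand some constants, and translate the result back by a case analysis of normal forms.
* **Assaf [2]** has the best known result: the theorem holds without termination. He first eliminates the Kind-level redexes of the inhabitant, which relies on subject reduction for $\lambda\Pi_P$, obtained from confluence. He then gives a type-preserving translation into an auxiliary PTS, the minimal completion of $P$. Finally he proves by reducibility that this completion is conservative over $P$.

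In related work, Dowek [6] proves termination for particular theories, including the encoding of the Calculus of Constructions. Felicissimo [7] obtains an easier conservativity proof for a different encoding, in which abstraction and application are represented by new constants.

### What is new

The statement proved here is Assaf's, and it contains that of [5]. The contribution is a simpler proof.

We index the interpretation of types by *β-classes of untyped, erased terms*. Erasure turns the rewrite rules into β-equalities, so the conversion rule holds by construction. The inhabitant therefore needs no preparation, and its erasure need not be typable in any system.

| Needed for conservativity | [5] | [2] | Here |
|---|---|---|---|
| Termination hypothesis | yes | no | no |
| Confluence and subject reduction of $\lambda\Pi_P$ | yes | yes | no |
| Reducing the inhabitant to a special form first | yes | yes | no |
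| An η-expansion step | yes | no | no |
| An intermediate type system | no | yes | no |

The whole conservativity proof is Section 3. Section 4 proves the easy direction along the lines of [5], with the details supplied. No result of [2] or [5] is assumed. The only imported results are the textbook facts (F1)–(F5) below, about plain β-reduction and the source system $P$.

Several ideas are borrowed. The erasure is the back translation of [5], with Assaf's clause for the product constant, made total. Interpreting the types of $P$ by typability and the other products by a reducibility clause is Assaf's idea. Building universes of untyped terms by iteration follows Allen [1] and Harper [9]. Using contexts as Kripke worlds is standard; see Coquand and Gallier [4].

## 2. Definitions and statement

### The source system

A PTS $P$ is given by sorts $\mathcal S$, axioms $\mathcal A\subseteq\mathcal S^2$ and rules $\mathcal R\subseteq\mathcal S^3$. It is *functional* if the last component of each axiom or rule is determined by the others. Terms are built from variables and sorts by $\Pi x{:}A.B$, $\lambda x{:}A.M$ and $M\,N$. We write $B[N]$ for $B[N/x]$ when $x$ is clear.

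Let (†) abbreviate the premises

$$\Gamma\vdash A:s_1,\qquad \Gamma,x{:}A\vdash B:s_2,\qquad (s_1,s_2,s_3)\in\mathcal R. \tag{†}$$

The empty context is well formed (wf), and the other rules are these.

* **(Decl)** If $\Gamma\vdash A:s$ and $x\notin\Gamma$, then $\Gamma,x{:}A$ is wf.
* **(Sort)** If $\Gamma$ is wf and $(s_1,s_2)\in\mathcal A$, then $\Gamma\vdash s_1:s_2$.
* **(Var)** If $\Gamma$ is wf and $x{:}A\in\Gamma$, then $\Gamma\vdash x:A$.
* **(Prod)** If (†), then $\Gamma\vdash\Pi x{:}A.B:s_3$.
* **(Abs)** If (†) and $\Gamma,x{:}A\vdash M:B$, then $\Gamma\vdash\lambda x{:}A.M:\Pi x{:}A.B$.
* **(App)** If $\Gamma\vdash M:\Pi x{:}A.B$ and $\Gamma\vdash N:A$, then $\Gamma\vdash M\,N:B[N]$.
* **(Conv)** If $\Gamma\vdash M:A$, $\Gamma\vdash B:s$ and $A=_\beta B$, then $\Gamma\vdash M:B$.

Fix a functional $P$. A *type of* a wf context $\Gamma$ is a sort of $P$, or a term $A$ with $\Gamma\vdash A:s$ for some sort $s$. We use the following standard facts ([3, §5.2], [8]).

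* **(F1) Church–Rosser.** β-convertible untyped terms have a common β-reduct. In particular, convertible products have convertible components.
* **(F2) Thinning and substitution.** A judgement remains derivable in any larger wf context. If $\Gamma,x{:}A,\Gamma'\vdash M:B$ and $\Gamma\vdash N:A$, then $\Gamma,\Gamma'[N]\vdash M[N]:B[N]$.
* **(F3) Correctness of types and generation.** If $\Gamma\vdash M:A$, then $A$ is a type of $\Gamma$. Subterms of typable terms are typable, and domains of binders are typable by sorts, in the corresponding contexts. A typable product satisfies (†). If $\Gamma\vdash s:s'$, then $(s,s')\in\mathcal A$. If $(\lambda x{:}A.M)\,N$ is typable in $\Gamma$, then $\Gamma\vdash N:A$.
* **(F4) Subject reduction.** $\Gamma\vdash M:A$ remains derivable when $M$, $A$ or a type in $\Gamma$ is β-reduced.
* **(F5) Uniqueness of types.** If $\Gamma\vdash M:A$ and $\Gamma\vdash M:B$, then $A=_\beta B$.

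### The target system

Take two new sorts $\mathsf{Type},\mathsf{Kind}\notin\mathcal S$, and let $k$ range over them. The system $\lambda\Pi_P$ has the typing rules above, for the axiom $(\mathsf{Type},\mathsf{Kind})$ and the rules $(\mathsf{Type},k,k)$, with two changes.

First, the following constants have the indicated types in every wf context:

$$\begin{array}{ll}
U_s:\mathsf{Type},\qquad \varepsilon_s:U_s\to\mathsf{Type} & \text{for } s\in\mathcal S,\\
\dot s_1:U_{s_2} & \text{for } (s_1,s_2)\in\mathcal A,\\
\dot\Pi_r:\Pi X{:}U_{s_1}.\,(\varepsilon_{s_1}X\to U_{s_2})\to U_{s_3}\quad & \text{for } r=(s_1,s_2,s_3)\in\mathcal R.
\end{array}$$

Second, (Conv) uses the congruence $\equiv$ generated by β and the rewrite rules

$$\varepsilon_{s_2}\,\dot s_1\longrightarrow U_{s_1},\qquad
\varepsilon_{s_3}(\dot\Pi_r\,X\,Y)\longrightarrow\Pi x{:}\varepsilon_{s_1}X.\ \varepsilon_{s_2}(Y\,x).$$

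We write $\vdash_\Pi$ for typing in $\lambda\Pi_P$ and keep $\vdash$ for $P$.

In [5], (Conv) has the extra premise $\Gamma\vdash A:s$. For $P$ this changes nothing, by Lemma 5. For $\lambda\Pi_P$ our proof covers both versions: Section 3 never uses that premise, and Section 4 always supplies it. Likewise, Section 3 allows all instances of the rewrite rules, and Section 4 uses only well-typed ones.

### The translation

For a term typable in a context $\Gamma$ of $P$, put

$$|x|=x,\qquad |s|=\dot s,\qquad |M\,N|=|M|\,|N|,\qquad |\lambda x{:}A.M|=\lambda x{:}\varepsilon_{s_1}|A|.\,|M|,$$

$$|\Pi x{:}A.B|=\dot\Pi_{(s_1,s_2,s_3)}\,|A|\,(\lambda x{:}\varepsilon_{s_1}|A|.\,|B|).$$

Here $s_1,s_2,s_3$ are the sorts of $A$, $B$ and $\Pi x{:}A.B$ in their contexts, which are unique by (F5). For a type $A$ of $\Gamma$, put $\Vert A\Vert=\varepsilon_s|A|$ if $\Gamma\vdash A:s$, and $\Vert A\Vert=U_A$ if $A$ is a sort that has no type. The context $\Vert\Gamma\Vert$ is obtained by applying $\Vert\cdot\Vert$ to each declared type.

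> **Theorem.** Let $P$ be a functional PTS, $\Gamma$ a wf context of $P$, and $A$ a type of $\Gamma$.
>
> **(a)** If $\Gamma\vdash M:A$, then $\Vert\Gamma\Vert\vdash_\Pi|M|:\Vert A\Vert$.
>
> **(b)** If $\Vert\Gamma\Vert\vdash_\Pi t:\Vert A\Vert$, then $\Gamma\vdash M:A$ for some $M$.

Taking $\Gamma$ empty gives Theorem 1 of [5], without its termination hypothesis.

## 3. Conservativity

### 3.1 Erasure

Let $t^*$ be the result of replacing each constant in $t$ by a closed term, as follows:

$$U_s^*=s,\qquad \dot s^*=s,\qquad \varepsilon_s^*=\lambda X{:}s.X,\qquad
\dot\Pi_{(s_1,s_2,s_3)}^*=\lambda X{:}s_1.\,\lambda Y{:}(X\to s_2).\,\Pi x{:}X.\,Y x.$$

This is defined on all terms, typable or not, and it commutes with substitution.

**Lemma 1.** *If $t\equiv u$, then $t^*=_\beta u^*$. Moreover, $|M|^*=_\beta M$ and $\Vert A\Vert^*=_\beta A$.*

*Proof.* We have $(\varepsilon_s\,a)^*=_\beta a^*$ and $(\dot\Pi_r\,a\,b)^*=_\beta\Pi x{:}a^*.\,b^*x$. So, up to β, both sides of the first rewrite rule erase to $s_1$, and both sides of the second erase to $\Pi x{:}X.\,Yx$. A β-step erases to a β-step. This proves the first claim. The same two equations give $|M|^*=_\beta M$ by induction on $M$, and hence $\Vert A\Vert^*=_\beta A$. ∎

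### 3.2 The model

Let $\Lambda$ be the set of all untyped terms over the sorts $\mathcal S\cup\{\mathsf{Type},\mathsf{Kind}\}$, without constants, **taken modulo β**. A *world* $\Delta$ is a wf context of $P$. We write $\Delta'\ge\Delta$ if $\Delta$ is a prefix of $\Delta'$.

We assign a *value* $[\![T]\!]_\Delta\subseteq\Lambda$ to certain pairs $(\Delta,T)$ with $T\in\Lambda$. This is done in stages, and a value is never changed once assigned. We write

$$\Delta\Vdash M:T\quad\text{for}\quad\text{“}[\![T]\!]_\Delta\text{ is defined and contains }M\text{”.}$$

An *$A$-argument over $\Delta$* is a pair $(\Delta',N)$ with $\Delta'\ge\Delta$ and $\Delta'\Vdash N:A$.

**Types of $P$.** If $A$ is a type of $\Delta$, put

$$[\![A]\!]_\Delta=\{\text{the β-class of }M\ \mid\ \Delta\vdash M:A\}.\tag{1}$$

This depends only on the β-class of $A$. Indeed, let $\Delta\vdash M:A$, and let $A'=_\beta A$ be another type of $\Delta$. If $A'$ is a sort, then $A$ reduces to it, and $\Delta\vdash M:A'$ by (F4). Otherwise (Conv) gives the same conclusion. Note also that $\Delta\vdash M:A$ always implies $\Delta\Vdash M:A$, by (F3).

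**Other products.** Call $(\Delta,\Pi x{:}A.B)$ *ready* if

* $[\![A]\!]_{\Delta'}$ is defined for all $\Delta'\ge\Delta$, and
* $[\![B[N]]\!]_{\Delta'}$ is defined for all $A$-arguments $(\Delta',N)$ over $\Delta$.

To *saturate* means to give every ready pair that has no value yet the value

$$[\![\Pi x{:}A.B]\!]_\Delta=\{\lambda x{:}A.M\ \mid\ \Delta'\Vdash M[N]:B[N]\text{ for all $A$-arguments }(\Delta',N)\text{ over }\Delta\},\tag{2}$$

and to repeat this transfinitely, taking unions at limits, until every ready pair has a value. The process stops because the pairs form a set. By (F1), readiness and (2) depend only on the β-class of the product.

**The construction** has three steps.

1. Start from (1), and saturate.
2. Put $[\![\mathsf{Type}]\!]_\Delta=\{T\mid[\![T]\!]_\Delta\text{ was defined in step 1}\}$ for every $\Delta$, and saturate again.
3. Put $[\![\mathsf{Kind}]\!]_\Delta=\{T\mid[\![T]\!]_\Delta\text{ was defined in step 1 or 2}\}$ for every $\Delta$.

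No pair is assigned twice: by (F1), $\mathsf{Type}$ and $\mathsf{Kind}$ are not convertible to each other, to a product, or to a term of $P$. Being a type and being ready both pass to larger worlds. Hence, at every stage, if $[\![T]\!]_\Delta$ is defined, so is $[\![T]\!]_{\Delta'}$ for all $\Delta'\ge\Delta$.

**Lemma 2.** *In (i) and (iii), $(\Delta',N)$ ranges over all $A$-arguments over $\Delta$.*

* **(i) Product.** *If $\Delta\Vdash A:\mathsf{Type}$ and always $\Delta'\Vdash B[N]:k$, then $\Delta\Vdash\Pi x{:}A.B:k$.*
* **(ii) Application.** *If $\Delta\Vdash F:\Pi x{:}A.B$ and $\Delta\Vdash N:A$, then $\Delta\Vdash F\,N:B[N]$.*
* **(iii) Abstraction.** *If $[\![\Pi x{:}A.B]\!]_\Delta$ is defined and always $\Delta'\Vdash M[N]:B[N]$, then $\Delta\Vdash\lambda x{:}A.M:\Pi x{:}A.B$.*
* **(iv) Monotonicity.** *If $\Delta\Vdash M:T$ and $\Delta'\ge\Delta$, then $\Delta'\Vdash M:T$.*

*Proof.* (i) By the hypotheses, $(\Delta,\Pi x{:}A.B)$ is ready at the end of step 1 if $k=\mathsf{Type}$, and at the end of step 2 if $k=\mathsf{Kind}$. So it has a value by then.

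(ii) and (iii). Suppose first that the value of the product is given by (2). Then (iii) is the definition, and (ii) follows from $(\lambda x{:}A.M)\,N=_\beta M[N]$.

Otherwise the value is given by (1), so the product is convertible to a type of $\Delta$. By (F1) that type reduces to a product, which is typable by (F4). By (F3) we can therefore choose the representatives $A$ and $B$ so that

$$\Delta\vdash A:s_1,\qquad\Delta,x{:}A\vdash B:s_2,\qquad(s_1,s_2,s_3)\in\mathcal R.$$

For (ii), clause (1) provides representatives with $\Delta\vdash F:\Pi x{:}A.B$ and $\Delta\vdash N:A$. The rule (App) of $P$ concludes.

For (iii), let $\Delta'=\Delta,x{:}A$. Then $(\Delta',x)$ is an $A$-argument over $\Delta$, so $\Delta'\Vdash M:B$. Since $B$ is a type of $\Delta'$, clause (1) provides a representative with $\Delta'\vdash M:B$. The rule (Abs) of $P$ concludes.

(iv) For a value given by (1), this is thinning. For $\mathsf{Type}$ and $\mathsf{Kind}$, it is the observation preceding the lemma. An element of a value given by (2) satisfies the hypotheses of (iii) over $\Delta$, hence over $\Delta'$. Apply (iii) at $\Delta'$. ∎

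### 3.3 Derivable judgements hold in the model

**Lemma 3.** *For each constant $c:C$ of $\lambda\Pi_P$ and each world $\Delta$, we have $\Delta\Vdash c^*:C^*$.*

*Proof.* By (1) and step 2, for every $s\in\mathcal S$ and every world $\Delta$,

$$\Delta\Vdash s:\mathsf{Type},\qquad\text{and}\qquad\Delta\Vdash A:s\ \text{ implies }\ \Delta\Vdash A:\mathsf{Type}.\tag{3}$$

The first part settles $U_s$. For $\dot s_1$, use $\Delta\vdash s_1:s_2$.

For $\varepsilon_s$, note that $\mathsf{Type}\in[\![\mathsf{Kind}]\!]$ at every world, so $s\to\mathsf{Type}$ has a value by Lemma 2(i). That value contains $\lambda X{:}s.X$ by (3) and Lemma 2(iii).

For $\dot\Pi_{(s_1,s_2,s_3)}$, the erased type is $\Pi X{:}s_1.(X\to s_2)\to s_3$. By (3) and Lemma 2(i), the terms $A\to s_2$ and $(A\to s_2)\to s_3$ lie in $[\![\mathsf{Type}]\!]_{\Delta'}$ whenever $\Delta'\Vdash A:s_1$. Hence the erased type has a value too. By Lemma 2(iii), used twice, and Lemma 2(iv), it remains to show that in any world $\Delta'$,

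$$\Delta'\Vdash A:s_1\ \text{ and }\ \Delta'\Vdash F:A\to s_2\quad\text{imply}\quad\Delta'\Vdash\Pi x{:}A.\,Fx:s_3.$$

Choose the representative $A$ with $\Delta'\vdash A:s_1$, and take $x$ fresh. Lemma 2(iv) and (ii) give $\Delta',x{:}A\Vdash Fx:s_2$. So $\Delta',x{:}A\vdash B:s_2$ for some $B=_\beta Fx$. The rule (Prod) of $P$ gives $\Delta'\vdash\Pi x{:}A.B:s_3$, as required. ∎

For a substitution $\rho$ with values in $\Lambda$, write $t^\rho$ for the result of applying $\rho$ to $t^*$. Say that $\rho$ *satisfies* a context $\Theta$ of $\lambda\Pi_P$ *at* $\Delta$ if $\Delta\Vdash\rho(y):C^\rho$ for every $y{:}C\in\Theta$.

**Lemma 4.** *If $\Theta\vdash_\Pi t:T$ and $\rho$ satisfies $\Theta$ at $\Delta$, then $\Delta\Vdash t^\rho:T^\rho$.*

*Proof.* By induction on the derivation, for all $\Delta$ and $\rho$ at once.

* (Var) is the hypothesis on $\rho$.
* Constants are covered by Lemma 3.
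* (Sort) holds because $\Delta\Vdash\mathsf{Type}:\mathsf{Kind}$.
* (Conv) does not change $T^\rho\in\Lambda$, by Lemma 1.
* (App) is Lemma 2(ii), since erasure commutes with substitution.
* (Prod) and (Abs) have the premises $\Theta\vdash_\Pi A:\mathsf{Type}$ and $\Theta,x{:}A\vdash_\Pi B:k$. The rule (Abs) also has $\Theta,x{:}A\vdash_\Pi u:B$.

  Let $(\Delta',N)$ be an $A^\rho$-argument over $\Delta$, and put $\rho'=\rho[x\mapsto N]$. The variable $x$ is not free in $\Theta$ or $A$, so $\rho'$ satisfies $\Theta,x{:}A$ at $\Delta'$ by Lemma 2(iv). The induction hypothesis gives $\Delta\Vdash A^\rho:\mathsf{Type}$ and $\Delta'\Vdash B^{\rho'}:k$. Hence $\Delta\Vdash(\Pi x{:}A.B)^\rho:k$ by Lemma 2(i).

  This settles (Prod) and shows that the product has a value at $\Delta$. For (Abs), the induction hypothesis also gives $\Delta'\Vdash u^{\rho'}:B^{\rho'}$, and Lemma 2(iii) concludes. ∎

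**Proof of Theorem (b).** For each $y{:}C\in\Gamma$ we have $\Gamma\vdash y:C$, and $\Vert C\Vert^*=_\beta C$ by Lemma 1. So the identity substitution satisfies $\Vert\Gamma\Vert$ at the world $\Gamma$. Lemmas 4 and 1 give $\Gamma\Vdash t^*:A$. Since $A$ is a type of $\Gamma$, clause (1) says that $\Gamma\vdash M:A$ for some $M=_\beta t^*$. ∎

By (F1) and (F4), $M$ can be taken to be a β-reduct of $t^*$.

## 4. Preservation of typing

Part (a) is an induction on derivations. Two routine lemmas justify the conversions in it.

**Lemma 5.** *The judgements of $P$ do not change if we add the premises (†) to (App) and the premise $\Gamma\vdash A:s$ to (Conv).*

*Proof.* Write $\vdash^+$ for derivability with the added premises. Clearly $\vdash^+$ implies $\vdash$. Thinning and substitution hold for $\vdash^+$ by direct induction on derivations, the added premises being treated like those of (Prod).

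It follows that if $\Gamma\vdash^+M:A$, then $A$ is a sort or $\Gamma\vdash^+A:s'$ for some $s'$. To see this, inspect the last rule. Use thinning for (Var), the rule (Prod) for (Abs), and substitution in (†) for (App). The other cases are immediate.

It now suffices to derive the added premises from the original ones in $\vdash^+$.

For (App), we obtain $\Gamma\vdash^+\Pi x{:}A.B:s'$. Such a derivation ends with (Prod) followed by conversions, so it contains (†).

For (Conv), let $C$ be a common reduct of $A$ and $B$. Then $\Gamma\vdash C:s$ by (F4). If $\Gamma\vdash^+A:s'$, then also $\Gamma\vdash C:s'$, so $s'=s$ by (F5). If $A$ is a sort, then $A=C$, so $(A,s)\in\mathcal A$ and (Sort) applies. ∎

**Lemma 6.**

1. *$|M|$ does not change when the context is enlarged or β-reduced.*
2. *If $\Gamma,x{:}A,\Gamma'\vdash M:B$ and $\Gamma\vdash N:A$, then $|M[N/x]|=|M|\,[\,|N|/x\,]$.*
3. *If $M=_\beta M'$ and both are typable in $\Gamma$, then $|M|=_\beta|M'|$.*

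*Proof.* The translation consults the context only to find the sorts used as subscripts. These are unique by (F5). By (F2) and (F4), they are therefore unchanged by thinning, substitution and reduction. Items 1 and 2 follow by induction on $M$, using item 1 for the case $M=x$ of item 2.

For item 3, by (F1) and (F4) it suffices to treat one step $M\to_\beta M'$. Argue by induction on $M$. A step at the root is covered by (F3) and item 2. A step in a subterm leaves the subscripts unchanged, so the induction hypothesis applies. If that subterm is the domain of a binder, the translation of the body is unchanged by item 1. ∎

**Proof of Theorem (a).** We use induction on derivations with the premises of Lemma 5. We prove simultaneously that $\Vert\Gamma\Vert$ is wf when $\Gamma$ is. We begin with two observations.

*Sorts.* In any wf context, $\Vert s\Vert$ and $U_s$ both have type $\mathsf{Type}$, and $\Vert s\Vert\equiv U_s$. So they have the same inhabitants. The induction hypothesis for a premise $\Gamma\vdash A:s$ therefore gives $|A|:U_s$, and hence $\Vert A\Vert:\mathsf{Type}$, in $\Vert\Gamma\Vert$.

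*Products.* The induction hypothesis for premises (†) thus gives, in $\Vert\Gamma\Vert$,

$$|A|:U_{s_1},\qquad\lambda x{:}\Vert A\Vert.|B|\ :\ \Vert A\Vert\to U_{s_2},\qquad\text{and so}\qquad|\Pi x{:}A.B|:U_{s_3}.$$

Both $\Vert\Pi x{:}A.B\Vert$ and $\Pi x{:}\Vert A\Vert.\Vert B\Vert$ then have type $\mathsf{Type}$. The first reduces to the second by one rewrite step and one β-step. So they have the same inhabitants.

Now consider the last rule.

* (Decl) and (Sort) follow from the observation on sorts.
* (Var) follows from Lemma 6(1).
* (Prod) follows from $|\Pi x{:}A.B|:U_{s_3}$ and the observation on sorts.
* For (Abs), derive $\lambda x{:}\Vert A\Vert.|M|:\Pi x{:}\Vert A\Vert.\Vert B\Vert$, and use the observation on products.
* For (App), that observation gives $|M|:\Pi x{:}\Vert A\Vert.\Vert B\Vert$. Hence $|M|\,|N|$ has type $(\varepsilon_{s_2}|B|)[\,|N|/x\,]$. This is $\Vert B[N]\Vert$ by Lemma 6(2), since $\Gamma\vdash B[N]:s_2$.
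* For (Conv), both $\Vert A\Vert=\varepsilon_s|A|$ and $\Vert B\Vert=\varepsilon_s|B|$ have type $\mathsf{Type}$, and they are convertible by Lemma 6(3). ∎
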